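\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\BA}{\mathbb{A}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BD}{\mathbb{D}}
\newcommand{\BH}{\mathbb{H}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BS}{\mathbb{S}}
\newcommand{\BV}{\mathbb{V}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\z}{\mathsf{z}}
\newcommand{\EF}{\mathsf{EF}}
\newcommand{\FE}{\mathsf{FE}}
\newcommand{\Y}{\mathsf{Y}}
\newcommand{\Coh}{\mathrm{Coh}}
\newcommand{\Quot}{\mathrm{Quot}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\BM}{\mathrm{BM}}
\newcommand{\vir}{\mathrm{vir}}
\DeclareMathOperator{\rk}{rk}
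\DeclareMathOperator{\eu}{eu}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introtheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Doubling the cohomological Hall algebra of a curve in all ranks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The cohomological Hall algebra of a smooth projective curve acts on the homology of Quot schemes by creation and by annihilation operators. We determine the commutation relations between the two actions for sheaves of arbitrary rank, in every genus and on the full homology. These relations define a double of the algebra, for which we prove a PBW theorem. We classify its simple integrable modules: up to a shift of weights, they are exactly the virtual homologies of Quot schemes introduced by Jindal and Lim. The ordinary homology of the Quot schemes of any coherent sheaf is built from these modules, with multiplicities given by a Kazhdan--Lusztig type formula.
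\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}

This paper constructs a double of the cohomological Hall algebra (CoHA) of a curve, with sheaves of all ranks included, and describes its representations through Quot schemes. A CoHA \cite{KS} often acts twice on the homology of framed moduli spaces, by creation and by annihilation operators. Soibelman \cite{So} proposed to combine the two actions into a double, in analogy with the quantum groups acting on Nakajima varieties \cite{Na}. Over a finite field, the Hall algebra of a curve is doubled by means of Green's coproduct, which leads to quantum affine $\mathfrak{sl}_2$ and to the elliptic Hall algebra \cite{Kap,BS}. In cohomology, the commutator of the two actions has to be computed geometrically. See \cite{X} for the quiver $A_1$, and \cite{DPS} for pairs of actions attached to torsion pairs.

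For curves, only torsion operators have been treated so far. Marian--Negu\c t \cite{MN} found a shifted Yangian acting on the cohomology of punctual Quot schemes, and Kaushik \cite{Kau} extended this to hyperquot schemes. Jindal--Lim \cite{JL} constructed both actions of the whole CoHA for the Quot schemes of an arbitrary sheaf, and singled out a submodule called the virtual homology. On this submodule they computed the commutator of the operators of length one. They used it to double the torsion CoHA, and asked whether their formula holds on the full homology.

Torsion operators cannot change the saturation of a subsheaf, so they see only part of a Quot scheme in positive rank. Already for $\CO^{\oplus2}$ on $\BP^1$, they cannot produce the fundamental class of $\Quot_{(1,0)}=\BP^1$ from the class of a point. We will see that the operators of all ranks lead to a complete highest weight theory.

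\subsection{Main results}

Let $C$ be a smooth connected projective complex curve of genus $g$. The type of a sheaf is the pair formed by its rank and degree, and the types form the monoid $P=(\BZ_{>0}\times\BZ)\sqcup(\{0\}\times\BZ_{\geq0})$. We write $\bar E=E\otimes\omega_C^{-1}$, and $\bar\alpha$ for the same operation on types. Consider the CoHA $(\BH,\star)$ of \cite{SS} and, for a coherent sheaf $V$, the homology of its Quot schemes:
$$\BH=\bigoplus_{\alpha\in P}\BH_\alpha=\bigoplus_{\alpha\in P}H^*(\Coh_\alpha),\qquad \BV(V)=\bigoplus_{\rho\in P}H_*(\Quot_\rho(V)).$$
The virtual homology $\BV^\vir(V)\subseteq\BV(V)$ is spanned by tautological classes capped with virtual classes.

A class $a\in\BH_\alpha$ gives a creation operator $e(a)$, which raises the quotient type $\rho$ by $\alpha$, and an annihilation operator $f(a)$, which lowers it by $\alpha$. The algebra $\BH^0$ of formal tautological classes in the universal subsheaf $S$ and quotient $Q$ acts by cap product. On $\BS_{\alpha,\beta}=\BH_\alpha\otimes\BH_\beta\otimes\BH^0$ we define
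$$\EF(a\otimes b\otimes h)=e(a)f(b)h,\qquad \FE(a\otimes b\otimes h)=(-1)^{|a||b|}f(b)e(a)h.$$
We regard $x\in\BS_{\alpha,\beta}$ as a characteristic class $x(A,B)$ of two sheaves of types $\alpha,\beta$, with coefficients in $\BH^0$. For $W$ of type $\gamma$, we write in Sweedler's notation
$$x(A\oplus W,B\oplus W)=x'_\gamma(A,B)\,x''_\gamma(W)\in\BS_{\alpha-\gamma,\beta-\gamma}\otimes\BH_\gamma.$$

\begin{introtheorem}[Thm.~\ref{thm:cross}, Thm.~\ref{thm:normal}]\label{intro1}
Let $V$ be any coherent sheaf of type $\sigma+\rho$, and let $x\in\BS_{\alpha,\beta}$. The following identities hold on $H_*(\Quot_\rho(V))$.
\begin{enumerate}
\item[1)] For every irrational number $\tau$,
$$\FE(\Phi_{>\tau}^{-1}x)=\EF(\Phi_{<\tau}x),$$
where $\Phi_{>\tau}$ and $\Phi_{<\tau}$ are explicit series of residue operators which depend on $\sigma,\rho$ but not on $V$.
\item[2)] If $\rk(\sigma-\alpha)>\rk(\rho-\beta)$, then
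\begin{equation}\label{eq:normal}
\FE(x)=\sum_{\gamma\in P}(-1)^{\chi(\gamma,\rho-\beta+\gamma)}\,\EF\Big(x'_\gamma\cdot(1\star x''_\gamma)(S-A-\bar Q+\bar B)\Big).
\end{equation}
A dual formula holds when the inequality is reversed.
\end{enumerate}
\end{introtheorem}

\begin{remark}
In \eqref{eq:normal}, the Hall product $1\star x''_\gamma$ is a characteristic class of sheaves of positive rank, and it is evaluated on a $K$-theory class. Informally, it is the integral of $x''_\gamma$ over the Quot scheme of the virtual sheaf $S-A-\bar Q+\bar B$. Thus the structure constants of the commutator are given by the CoHA itself. The simplest case of part 1), where $\alpha=\beta=(0,1)$, answers the question of Jindal--Lim affirmatively; see Example~\ref{ex:torsion}.
\end{remark}

\begin{remark}
The proof realizes the correspondences defining $\EF$ and $\FE$ as the extreme chambers of a variation of stability. We cross each wall with master spaces in the style of Mochizuki \cite{Mo}, using a stability condition adapted from Nakajima--Yoshioka \cite{NY}. The use of stable pairs to integrate over semistable sheaves follows Joyce \cite{J}, whose formula was applied to virtual classes of Quot schemes by Rasul \cite{R}. We need an identity of correspondences, and we give a direct proof of it.
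\end{remark}

We define the double $\BD$ by generators $e(a),f(b),h$ and weight idempotents $1_{\sigma,\rho}$ for $\sigma,\rho\in\BZ^2$. Its essential relation is part 1) of Theorem~\ref{intro1}. Like the torsion double of \cite{JL}, it is a completed algebra, and we do not discuss a coproduct on it.

\begin{introtheorem}[Prop.~\ref{prop:action}, Thm.~\ref{thm:PBW}]
The algebra $\BD$ acts on $\BV(V)$ for every coherent sheaf $V$. For every weight, multiplication
$$\BH\otimes\BH^{\mathrm{op}}\otimes\BH^0\longrightarrow\BD1_{\sigma,\rho}$$
is injective with dense image. The same holds with the first two factors exchanged.
\end{introtheorem}

We call a $\BD$-module integrable if its weight spaces are finite dimensional, the tautological classes of positive degree act nilpotently on them, and $\rk\rho$ is bounded below on its weights. The next result is a Borel--Weil theorem for the curve.

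\begin{introtheorem}[Thm.~\ref{thm:simple}, Cor.~\ref{cor:PD}]\label{intro3}
The simple integrable $\BD$-modules $L(\sigma,\rho)$ are classified by the highest weights $(\sigma,\rho)$ with $\sigma-\bar\rho\in P$. Up to a shift of weights,
$$L(\sigma,\rho)\simeq\BV^\vir(V)\quad\text{for any coherent sheaf $V$ of type $\sigma-\bar\rho$.}$$
In particular, the virtual homology is a simple module. It depends only on the type of $V$ and satisfies Poincar\'e duality.
\end{introtheorem}

The last result describes the rest of the homology. For $V$ of type $v$, put
$$p_\gamma(V)=\sum_k\dim H_k(\Quot_\gamma(V))\,t^{k-\chi(v-\gamma,\gamma)},$$
and define $p^\vir_\gamma(v)$ in the same way from the virtual homology.

\begin{introtheorem}[Thm.~\ref{thm:KL}]\label{intro4}
Let $V$ be a coherent sheaf of type $v$. Then $\BV(V)$ has a finite filtration whose subquotients are direct sums of modules $L(v-\rho,\rho)$. For all $\gamma$,
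\begin{equation}\label{eq:KL}
p_\gamma(V)=\sum_{\rho\in P,\ v-\rho-\bar\rho\in P}m_\rho(V)\,p^\vir_{\gamma-\rho}(v-\rho-\bar\rho),
\end{equation}
where each nonzero $m_\rho(V)\in\BZ_{\geq0}[t]$ is the Poincar\'e polynomial of the costalk at $V$ of a simple perverse sheaf. If $V$ is a very stable bundle, then $\BV(V)$ is semisimple and is generated by highest weight vectors in middle homology.
\end{introtheorem}

\begin{remark}
If $V$ is the structure sheaf of $k$ distinct points, then $\BV(V)=(\BC^2)^{\otimes k}$ and $\BV^\vir(V)=\mathrm{Sym}^k\BC^2$. Here Theorem~\ref{intro4} is the decomposition of a tensor power under $\mathfrak{sl}_2$. In general, Theorems~\ref{intro3} and~\ref{intro4} combine our relations with Ginzburg's method \cite[Ch.~8]{CG}. The perverse sheaves that occur are summands of Laumon's Eisenstein sheaves; see \cite{Y} for their role as a canonical basis. Related convolution algebras for $\BP^1$ are studied by Schiffmann--Yang \cite{SY}.
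\end{remark}

\subsection{Notation and convention}

Homology and cohomology have complex coefficients, and the Koszul sign rule is in force. Quot schemes and fiber products are derived. Properness, boundedness and good moduli spaces refer to classical truncations. We use Khan's bivariant theory \cite{Kh}, summarized in \cite[App.~A]{JL}.

We order $\BZ^2$ totally by declaring $\alpha\geq\beta$ if $\alpha-\beta\in P$, and we put $\BH_\alpha=0$ for $\alpha\notin P$. The Euler form is $\chi((r,d),(r',d'))=rr'(1-g)+rd'-r'd$. For families $E,F$ on $C$, we write $\langle E,F\rangle$ for the $K$-theory class of $\mathrm{RHom}(E,F)$ on the base. The standard character of $\Gm$ is $\z$, and $z=c_1(\z)$. For $k\neq0$, the Euler class $\eu(E\z^k)=\sum_i(kz)^{\rk E-i}c_i(E)$ is an invertible Laurent series in $z^{-1}$. The symbol $\Res_z$ extracts the coefficient of $z^{-1}$.

\section{Cohomological Hall algebra and correspondences}

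\subsection{Tautological classes}

Let $\Coh_{\alpha,\beta}$ be the stack of short exact sequences with subsheaf of type $\alpha$ and quotient of type $\beta$. It is a vector bundle stack over $\Coh_\alpha\times\Coh_\beta$, hence smooth, and it is projective over $\Coh_{\alpha+\beta}$. Pullback followed by pushforward defines the product $\star$.

Let $\Lambda$ be the free supercommutative algebra on the symbols $\ch_k(\xi)$ of degree $2k-2+|\xi|>0$, where $\xi$ runs over a homogeneous basis of $H^*(C)$. A $K$-theory class $E$ on $Y\times C$ defines a homomorphism $\Lambda\to H^*(Y)$, $h\mapsto h(E)$, sending $\ch_k(\xi)$ to $\int_C\ch_k(E)\xi$. We will use the following theorem of Heinloth \cite{H}:
\begin{equation}\label{eq:heinloth}
\Lambda\to\BH_\alpha\text{ is surjective for all }\alpha\in P,\text{ and bijective if }\rk\alpha>0.
\end{equation}
We put $\BH^0=\Lambda\otimes\Lambda$ and write its elements as $h(S,Q)$.

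By Grothendieck--Riemann--Roch, the Chern classes of $\langle E,F\rangle$ are given by elements of $\Lambda\otimes\Lambda$ which depend only on the types of $E$ and $F$. We may therefore treat $E$ and $F$ as formal variables of given types. Serre duality reads $\langle W,E\rangle=-\langle\bar E,W\rangle^\vee$, so
\begin{equation}\label{eq:serre}
\eu\langle W\z,E\rangle\cdot\eu\langle\bar E,W\z\rangle=(-1)^{\chi(W,E)}.
\end{equation}

\subsection{Quot schemes in families}\label{sec:families}

Let $T$ be an algebraic stack of finite type with a map to $\Coh_v$, and let $V$ be the corresponding family. Its relative Quot scheme is
$$X_\rho=T\times_{\Coh_v}\Coh_{v-\rho,\rho}.$$
For fixed $\rk\rho$, it is empty when $\deg\rho\ll0$. The bivariant groups
$$\BA_T=\bigoplus_{\rho,\rho'}H^*(X_\rho\times_TX_{\rho'}/X_\rho)$$
form an algebra under convolution. This algebra acts on $\bigoplus_\rho H^\BM_*(X_\rho)$ and is compatible with base change in $T$.

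Suppose that $(p,p'):Y\to X_\rho\times_TX_{\rho'}$ is proper and that $p$ is quasi-smooth. For $y\in H^*(Y)$, let $[Y](y)\in\BA_T$ be the pushforward of $y\cdot1_{Y/X_\rho}$. It acts by $p'_*(y\cap p^!(-))$, and
$$[Y'](y')\cdot[Y](y)=[Y\times_{X_{\rho'}}Y'](y'y).$$
If $T\to\Coh_v$ is smooth, then every $X_\rho$ is smooth. In this case $\BA_T=\bigoplus H^\BM_*(X_\rho\times_TX_{\rho'})$, and $[Y](y)$ is the pushforward of $y\cap[Y]^\vir$.

Fix a very ample line bundle $\CO(1)$, and let $\CU_k\subseteq\Coh_v$ be the open substack of $k$-regular sheaves. A \emph{chart} is a scheme of surjections $\CO(-k)^{\oplus M}\to V$ with $V\in\CU_k$. It is a smooth connected quasi-projective variety. It is open in a vector bundle over $\CU_k$, and the fiberwise codimension of its complement tends to infinity with $M$. Hence an element of $\BA_{\CU_k}$, or of $\BH_v$, is zero if it is zero on all charts. Every $T$ maps to some $\CU_k$, so identities between universally defined correspondences may be checked on charts.

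\subsection{Creation and annihilation operators}

Let $X_{\alpha,\rho}$ parametrize nested quotients $V\twoheadrightarrow G\twoheadrightarrow Q$, where $Q$ has type $\rho$ and $A=\ker(G\to Q)$ has type $\alpha$. Its projections to $X_\rho$ and $X_{\rho+\alpha}$ are relative Quot schemes, hence proper and quasi-smooth. For $a\in\BH_\alpha$, the element $[X_{\alpha,\rho}](a(A))$ is denoted by $e(a)$ when it is read from $X_\rho$ to $X_{\rho+\alpha}$, and by $f(a)$ when it is read in the other direction. If $T$ is a point, these are the operators of \cite[\S2, \S5.2]{JL}.

The unit of $\BH$ acts by the identity through both $e$ and $f$, and
\begin{gather}
e(a)e(a')=e(a\star a'),\qquad f(b)f(b')=(-1)^{|b||b'|}f(b'\star b),\tag{R1}\\
h\,e(a)=\sum_i e(a_i)h_i,\qquad h\,f(b)=\sum_j f(b_j)h'_j,\tag{R2}
\end{gather}
where
$$h(S-A,Q+A)\,a(A)=\sum_i a_i(A)h_i(S,Q),\qquad h(S+B,Q-B)\,b(B)=\sum_j b_j(B)h'_j(S,Q).$$
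Relation (R1) holds because the scheme of doubly nested quotients is a base change of $\Coh_{\alpha,\alpha'}\to\Coh_{\alpha+\alpha'}$. Relation (R2) follows from the universal exact sequences.

\section{Commutator relations}

In this section we fix the types $\sigma$ of $S$ and $\rho$ of $Q$, and we put $v=\sigma+\rho$. The elements $\EF(x)$ and $\FE(x)$ of $\BA_T$ have source $X_\rho$.

\subsection{Wall operators}

For $\mu\in\BQ\cup\{\infty\}$, let $\CW_\mu$ be the abelian category of semistable sheaves of slope $\mu$, so that $\CW_\infty$ consists of the torsion sheaves. Choose line bundles $L_\mu$ with $\mu+\deg L_\mu\geq2g$, and put $L_\infty=\CO_C$. The functor $\Gamma(W)=H^0(W\otimes L_\mu)$ is exact and faithful on $\CW_\mu$. We write $n_\gamma=\chi(W\otimes L_\mu)>0$ for $W$ of nonzero type $\gamma$ and slope $\mu$.

Let $J_\gamma$ be the moduli space of Joyce--Song pairs $(W,w)$, see \cite{J}. Here $W\in\CW_\mu$ has type $\gamma$, and $w\in\Gamma(W)$ does not lie in $\Gamma(W')$ for any proper subobject $W'\subsetneq W$ in $\CW_\mu$. The space $J_\gamma$ is smooth and projective, possibly empty. It carries a universal pair, and its tangent class is $\Gamma(W)-\langle W,W\rangle$.

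\begin{definition}
For $0\neq\gamma\in P$, define $\phi_\gamma:\BS_{\alpha,\beta}\to\BS_{\alpha-\gamma,\beta-\gamma}$ by
\begin{equation}\label{eq:phi}
(\phi_\gamma x)(A,B)=\Res_z\int_{J_\gamma}\frac{x(A\oplus W\z,\,B\oplus W\z)\;c_{n_\gamma-1}(\Gamma(W))}{\eu\langle S-A,W\z\rangle\,\eu\langle W\z,Q-B\rangle}.
\end{equation}
The \emph{wall operator} of slope $\mu$ is
$$\Phi_\mu=1+\sum_{k\geq1}\ \sum_{\gamma_1,\dots,\gamma_k\text{ of slope }\mu}\frac{\phi_{\gamma_1}\cdots\phi_{\gamma_k}}{n_{\gamma_1}\,n_{\gamma_1+\gamma_2}\cdots n_{\gamma_1+\dots+\gamma_k}}.$$
For an interval $I$, put $\Phi_I=\prod_{\mu\in I}\Phi_\mu$, with slopes increasing from left to right. We abbreviate $\Phi_{<\tau}=\Phi_{(-\infty,\tau)}$ and $\Phi_{>\tau}=\Phi_{(\tau,\infty]}$.
\end{definition}

A type $\gamma$ has finitely many decompositions into nonzero types whose slopes all lie on one side of $\tau$. Hence $\Phi_{<\tau}^{\pm1}x$ and $\Phi_{>\tau}^{\pm1}x$ have a well-defined component in each $\BS_{\alpha-\gamma,\beta-\gamma}$.

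\begin{theorem}\label{thm:cross}
For every $T$, every $x\in\BS_{\alpha,\beta}$ and every irrational $\tau$, we have in $\BA_T$
\begin{equation}
\FE(\Phi_{>\tau}^{-1}x)=\EF(\Phi_{<\tau}x).\tag{R3}
\end{equation}
\end{theorem}

\begin{remark}\label{rem:finite}
Both sides are finite sums. In each term $0\leq\rk\gamma\leq\rk\alpha$. On the left, $\deg\gamma\geq\tau\rk\gamma$ and the term factors through $X_{\rho+\alpha-\gamma}$. On the right, $\deg\gamma\leq\tau\rk\gamma$ and the term factors through $X_{\rho-\beta+\gamma}$. Almost all of these spaces are empty.
\end{remark}

\begin{example}\label{ex:torsion}
Let $\alpha=\beta=(0,1)$. Then $\BH_\alpha=H^*(C)[z]$, $J_\alpha=C$ and $n_\alpha=1$. Relation (R3) becomes
$$[e(\xi z^i),f(\eta z^j)]=-\Res_z\int_C\frac{\xi\eta\,z^{i+j}}{\eu\langle S,\CO_\Delta\z\rangle\,\eu\langle\CO_\Delta\z,Q\rangle},$$
where $\Delta\subset C\times C$ is the diagonal. This is the formula proved on $\BV^\vir(V)$ in \cite[\S5.4]{JL}. It therefore holds on all of $\BV(V)$.
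\end{example}

Until the end of Section~\ref{sec:proof}, $T$ is a chart. We put $\rho'=\rho+\alpha-\beta$ and $Z=X_\rho\times_TX_{\rho'}$. Note that $\rho'$ does not change when $(\alpha,\beta)$ is replaced by $(\alpha-\gamma,\beta-\gamma)$.

\subsection{A stack containing both compositions}

Let $\CX=\CX_{\alpha,\beta}$ be the derived stack over $T$ of diagrams of flat families
$$V\xrightarrow{\ u\ }G\xrightarrow{(q,q')}Q\oplus Q',$$
where $G,Q,Q'$ have types $\rho+\alpha,\rho,\rho'$, and both $qu$ and $q'u$ are surjective. It maps to $Z$. The sheaves $A=\ker q$ and $B=\ker q'$ have types $\alpha$ and $\beta$, so each $x\in\BS_{\alpha,\beta}$ defines a class in $H^*(\CX)$.

Factoring $V\to Q$ through $G$ is the same as giving a map $S\to A$, with $G$ as the pushout. Hence $\CX$ is open in a relative Quot scheme of $G$ over the total space of $\mathrm{RHom}(S,A)$ on $X_\rho\times\Coh_\alpha$. In particular, $\CX$ is quasi-smooth over $X_\rho$, with tangent class
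\begin{equation}\label{eq:tangent}
T_{\CX/X_\rho}=\langle S-A,A\rangle+\langle B,Q'\rangle.
\end{equation}
At a point of $\CX$, the natural map $S\to Q'$ factors through $A$. We put
$$K=\ker(q,q')=\ker(A\to Q'),\qquad R=\operatorname{coker}u=\operatorname{coker}(S\to A).$$

For real $\mu$, let $\nu=\deg-\mu\rk$. For $\mu=\infty$, let $\nu=-\rk$. A point of $\CX$ is \emph{$\mu$-semistable} if $\nu\leq0$ on all subsheaves of $K$ and $\nu\geq0$ on all quotients of $R$. At such a point, a \emph{null subobject} is a subsheaf of $K$ with $\nu=0$, and a \emph{null quotient} is a quotient of $R$ with $\nu=0$. Both lie in $\CW_\mu$, and both vanish if $\mu$ is irrational. We consider the following substacks, which are open by the properness of relative Quot schemes:
\begin{itemize}
\item $\CX^\mu$ is the $\mu$-semistable locus;
\item $\CX^{\mu+}\subseteq\CX^\mu$ is the locus with no nonzero null quotient;
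\item $\CX^{\mu-}\subseteq\CX^\mu$ is the locus with no nonzero null subobject;
\item $\CX^{-\infty}$ is the locus where $K=0$.
\end{itemize}
Note that $\CX^{\infty+}$ is the locus where $R=0$.

\begin{lemma}\label{lem:ends}
The stacks $\CX^{\infty+}$ and $\CX^{-\infty}$ are proper over $Z$, and
$$\FE(x)=[\CX^{\infty+}](x),\qquad\EF(x)=[\CX^{-\infty}](x).$$
\end{lemma}

\begin{proof}
By definition, $\CX^{\infty+}=X_{\alpha,\rho}\times_{X_{\rho+\alpha}}X_{\beta,\rho'}$. On $\CX^{-\infty}$, the cone $D$ of $(q,q')$ is a flat family of sheaves. It is a common quotient of $Q$ and $Q'$, with kernels $B$ and $A$. Conversely, a commutative square of quotients $V\to Q,Q'\to D$ gives $G=Q\times_DQ'$. These constructions are mutually inverse in derived families, because Cartesian and co-Cartesian squares of complexes coincide. Thus $\CX^{-\infty}=X_{\beta,\rho-\beta}\times_{X_{\rho-\beta}}X_{\alpha,\rho-\beta}$.
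\end{proof}

Choose constants $m_0,d_0$ such that, at all points of $Z$, the quotients of $S$ have slope at least $m_0$ and the subsheaves of $Q'$ have degree at most $d_0$.

\begin{lemma}\label{lem:bounded}
\leavevmode
\begin{enumerate}
\item[(i)] Each $\CX^\mu$ is of finite type. If $\mu\geq m_0$, it is empty unless $\deg\alpha\geq m_0\rk\alpha$.
\item[(ii)] $\CX^{-\infty}$ is empty unless $\deg\alpha\leq d_0$. If $\mu<\min(0,\deg\alpha-d_0)$, then $\CX^\mu\subseteq\CX^{-\infty}$.
\item[(iii)] $\CX^\mu$ changes only at rational numbers of denominator at most $\rk\alpha$, and $\CX^{\mu\pm\epsilon}=\CX^{\mu\pm}$ for real $\mu$ and small $\epsilon>0$. Moreover, $\CX^\mu=\CX^{\infty-}$ for real $\mu\gg0$, and $\CX^\mu=\CX^{-\infty}$ for $\mu\ll0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The sheaf $A$ is an extension of $R$ by a quotient of $S$. On $\CX^\mu$, its quotients therefore have slope at least $\min(m_0,\mu)$. Such sheaves $A$ form a bounded family, which proves (i).

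Since $A/K\subseteq Q'$, we have $\deg\alpha\leq d_0+\deg K$. If $\mu<0$ and $K\neq0$, then $\deg K\leq\mu$ on $\CX^\mu$. This proves (ii).

The first sentence of (iii) holds because $K$ and $R$ have rank at most $\rk\alpha$. All $\CX^\mu$ with $\mu\geq m_0$ lie in one substack of finite type, and so do all $\CX^\mu$ with $\mu\ll0$, together with $\CX^{-\infty}$. On such a substack, the finite Harder--Narasimhan slopes of $K$ and $R$ are bounded. This gives the second sentence.
\end{proof}

\subsection{Master spaces}

Fix $\mu\in\BQ\cup\{\infty\}$. We use the criterion of \cite[Thm.~A]{AHH}: in characteristic zero, a stack of finite type with affine diagonal has a separated good moduli space if it is $\Theta$-reductive and S-complete.

\begin{lemma}
The stack $\CX^\mu$ has a good moduli space $\mathsf X^\mu$, separated over $Z$.
\end{lemma}

\begin{proof}
A map $[\BA^1/\Gm]\to\CX$ is a point together with a finite decreasing filtration $(G^i)$ of $G$ such that $u(V)\subseteq G^0$ and $G^1\subseteq K$. Define its weight to be
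$$\sum_i i\,\nu(\gr^iG)=\sum_{i\geq1}\nu(G^i)-\sum_{i\leq0}\nu(G/G^i).$$
Suppose that the point is semistable. Then the weight is at most zero. If it is zero, the $G^i$ with $i\geq1$ are null subobjects and the $G/G^i$ with $i\leq0$ are null quotients. In that case $\gr^0G$ is semistable and $\gr^iG\in\CW_\mu$ for $i\neq0$, so the associated graded point is semistable. Conversely, if the graded point is semistable, then each $\gr^iG$ with $i\neq0$ is both a subsheaf of its $K$ and a quotient of its $R$. The weight is then zero.

The stack $\Coh$ is $\Theta$-reductive and S-complete, and both properties pass along affine morphisms \cite[\S3, \S7]{AHH}. The truncation of $\CX$ is affine over $\Coh_{\rho+\alpha}\times Z$, so it has both properties. It remains to check that, when a punctured test family in $\CX^\mu$ is extended in $\CX$, the added point is semistable.

For $\Theta$-reductivity, this point is the associated graded of a filtered semistable point. The weight of the filtration equals the weight on the generic fiber, which is zero. For S-completeness, the point is the associated graded of two filtered semistable points, with opposite gradings. The two weights are opposite and nonpositive, hence zero.
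\end{proof}

Represent $\mathrm R\Gamma(V\otimes L_\mu)$ by a complex $[E^0\to E^1]$ of vector bundles on $T$. On $\CX^\mu$, put
$$\CE=\operatorname{cone}\big(E^1[-1]\to\mathrm R\Gamma(V\otimes L_\mu)\to\mathrm R\Gamma(G\otimes L_\mu)\big).$$
The cokernel of $E^1\to H^1(G\otimes L_\mu)$ is $H^1(R\otimes L_\mu)=0$. So $\CE$ is a vector bundle, whose rank we denote by $N$. A null subobject $W$ gives a subspace $\Gamma(W)\subseteq\CE$, and a null quotient $W$ gives a surjection $\CE\to\Gamma(W)$. On $\CX^\mu_{\alpha-\gamma,\beta-\gamma}$, the same construction has rank $N-n_\gamma$ when $\gamma$ has slope $\mu$.

Let $\CE'$ be $\CE$ or $\CE\oplus\CO$. Let $M_\ell(\CE')$ be the substack of the Grassmann bundle $\Gr(\ell,\CE')$ formed by the subspaces $U$ such that
\begin{enumerate}
\item[(S1)] $U\cap\Gamma(W)=0$ for every null subobject $W$;
\item[(S2)] $U\to\Gamma(W)$ is nonzero for every nonzero null quotient $W$.
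\end{enumerate}
In particular, $M_0(\CE)=\CX^{\mu+}$ and $M_N(\CE)=\CX^{\mu-}$.

\begin{lemma}\label{lem:GIT}
$M_\ell(\CE')$ is open in $\Gr(\ell,\CE')$. It is a derived algebraic space, proper over $\mathsf X^\mu$.
\end{lemma}

\begin{proof}
Write the truncation of $\CX^\mu$ as $[Y/\mathrm{GL}_k]$. The map $Y\to\mathsf X^\mu$ is cohomologically affine, hence affine. We apply geometric invariant theory to the Grassmann bundle over $Y$, \'etale locally on $\mathsf X^\mu$. The linearization is $\det U^\vee\otimes(\det\CE)^\epsilon$, with $\epsilon$ rational and $0<\epsilon<1/(N+1)$.

By the Hilbert--Mumford criterion for varieties projective over an affine base \cite{GHH}, it suffices to test the one-parameter subgroups having a limit in $Y$. These are the filtrations with semistable associated graded. The Hilbert--Mumford weight of such a filtration is
$$\sum_{i\geq1}\Big(\dim(U\cap\Gamma(G^i))-\epsilon\dim\Gamma(G^i)\Big)-\sum_{i\leq0}\Big(\rk(U\to\Gamma(G/G^i))-\epsilon\dim\Gamma(G/G^i)\Big),$$
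and semistability means that it is never positive. If (S1) or (S2) fails, the corresponding two-step filtration has positive weight. If both hold, every nontrivial filtration has negative weight. Hence $M_\ell(\CE')$ is both the semistable and the stable locus. It is therefore open, has finite stabilizers, and is proper over $\mathsf X^\mu$.

An automorphism $\psi$ of finite order splits $G$ as $\ker(\psi-1)\oplus W$, where $W=\operatorname{im}(\psi-1)$, and it splits $U$ accordingly. The summand $W$ is both a null subobject and a null quotient. By (S1), the component of $U$ in $\Gamma(W)$ is zero. By (S2), $W=0$. Thus all stabilizers are trivial.
\end{proof}

\begin{corollary}\label{cor:proper}
All the spaces $M_\ell(\CE')$ are proper over $Z$. So are all $\CX^\tau$ with $\tau$ irrational.
\end{corollary}

\begin{proof}
A point of $\CX^\mu$ has a maximal null quotient $G\to W$. Its kernel $G_0$ defines a point of $\CX^{\mu+}_{\alpha-\gamma,\beta-\gamma}$, where $\gamma$ is the type of $W$, and $G$ specializes to $G_0\oplus W$. Hence $\mathsf X^\mu$ is the image of finitely many stacks $\CX^{\mu+}_{\alpha-\gamma,\beta-\gamma}\times\Coh_\gamma^{\mathrm{ss}}$. The second factors are universally closed. If the first factors are proper over $Z$, then so is $\mathsf X^\mu$. By Lemma~\ref{lem:GIT}, so are the spaces $M_\ell(\CE')$, including $\CX^{\mu-}$.

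For $\mu=\infty$, the first factors are proper by Lemma~\ref{lem:ends}. For finite $\mu$, induction on $\rk\alpha$ handles those with $\gamma\neq0$. The factor with $\gamma=0$ is handled by descending induction over the walls, starting from $\CX^{\infty-}$ and using Lemma~\ref{lem:bounded}(iii).
\end{proof}

\subsection{Crossing one wall}

By Corollary~\ref{cor:proper}, we can define elements of $H_*^\BM(Z)$ by $\Y^{\mu\pm}(x)=[\CX^{\mu\pm}](x)$ and, for irrational $\tau$, by $\Y^\tau(x)=[\CX^\tau](x)$.

\begin{proposition}\label{prop:wall}
For every $\mu\in\BQ\cup\{\infty\}$, we have $\Y^{\mu+}(x)=\Y^{\mu-}(\Phi_\mu x)$.
\end{proposition}

\begin{proof}
Write $T_\Gr$ for the relative tangent bundle of a Grassmann bundle, and put
$$y_\ell(x)=[M_\ell(\CE)]\big(x\cdot\eu(T_\Gr)\big).$$
We claim that for $0\leq\ell<N$,
\begin{equation}\label{eq:recursion}
(N-\ell)\,y_\ell(x)-(\ell+1)\,y_{\ell+1}(x)=\sum_{\gamma\text{ of slope }\mu}y_\ell(\phi_\gamma x).
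\end{equation}

Let $\Gm$ act on $\mathbb M=M_{\ell+1}(\CE\oplus\z)$ through the second summand. On $\mathbb M$, the bundle $T_\Gr$ has rank $k=(\ell+1)(N-\ell)$. The equivariant pushforward of $x\,c_{k-1}(T_\Gr)\cap[\mathbb M]^\vir$ to $Z$ is a polynomial in $z$, so its residue is zero. We compute this residue by virtual localization \cite{GP,AKLPR}.

A family of fixed points is given by a grading $G=\bigoplus G_i\z^i$ such that $u,q,q'$ factor through $G_0$ and $U=\bigoplus U_i$ is graded. For $i\neq0$, the sheaf $G_i$ is both a null subobject and a null quotient. For $i\neq0,1$ we have $U_i\subseteq\Gamma(G_i)$, so $G_i=0$ by (S1) and (S2). Put $W=G_1$. By (S1), $U_1$ injects into the summand $\z$. There are three cases.

\emph{Case 1: $W=0$ and $U_1=0$.} The fixed locus is $M_{\ell+1}(\CE)$. Its normal bundle $\mathcal N=U^\vee\z$ has rank $\ell+1$ and weight $1$. Let $T_0$ be the fixed part of $T_\Gr$, and let $z+s_j$ be the Chern roots of $\mathcal N$. Then
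$$\frac{c_{k-1}(T_\Gr)}{\eu(\mathcal N)}=c_{\rk T_0-1}(T_0)+\eu(T_0)\sum_j\frac1{z+s_j}.$$
The residue is $(\ell+1)\,y_{\ell+1}(x)$.

\emph{Case 2: $W=0$ and $U_1=\z$.} The fixed locus is $M_\ell(\CE)$. Its normal bundle $(\CE/U_0)\z^{-1}$ has rank $N-\ell$ and weight $-1$. The same computation gives $-(N-\ell)\,y_\ell(x)$.

\emph{Case 3: $W$ has type $\gamma\neq0$.} By (S2), $U_1$ is a line spanned by a vector $(w,1)$ with $w\in\Gamma(W)$. The maximal null subobject of $G$ is the sum of $W$ and that of $G_0$. So (S1) holds for $(G,U)$ exactly when it holds for $(G_0,U_0)$. A null quotient of $G$ kills $U$ exactly when its restrictions to $G_0$ and $W$ kill $U_0$ and $w$. So (S2) holds for $(G,U)$ exactly when it holds for $(G_0,U_0)$ and $(W,w)\in J_\gamma$.

This description is valid in derived families. The fixed locus is therefore the product of $J_\gamma$ with the space $M_\ell(\CE)$ for $(\alpha-\gamma,\beta-\gamma)$. On it, $A=A_0\oplus W\z$, $B=B_0\oplus W\z$ and $Q'=Q+A_0-B_0$. The moving part of \eqref{eq:tangent} is
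$$\langle S-A_0,W\z\rangle+\langle W\z,Q-B_0\rangle.$$
Moreover, $T_\Gr=T_0\oplus\Gamma(W)\oplus\mathcal N$, where $T_0$ is the tangent bundle of the Grassmannian of $U_0$ and $\mathcal N$ is the moving part. The section $w$ vanishes nowhere, so $\eu(\Gamma(W))=0$. Hence
$$c_{k-1}(T_\Gr)=\eu(T_0)\,c_{n_\gamma-1}(\Gamma(W))\,\eu(\mathcal N).$$
The factor $\eu(\mathcal N)$ cancels in the localization formula. By \eqref{eq:phi}, the residue is $y_\ell(\phi_\gamma x)$. Adding the three cases proves \eqref{eq:recursion}.

Now put $y^t(x)=\sum_\ell t^{N-\ell}(1-t)^\ell y_\ell(x)$. Then $y^1=\Y^{\mu+}$ and $y^0=\Y^{\mu-}$. Since $\phi_\gamma$ lowers $N$ by $n_\gamma$, equation \eqref{eq:recursion} says that
$$\frac{d}{dt}\,y^t(x)=\sum_\gamma t^{n_\gamma-1}\,y^t(\phi_\gamma x).$$
If $\CX^\mu$ is empty, this holds trivially, since for each $\gamma$ either $\CX^\mu_{\alpha-\gamma,\beta-\gamma}$ or $J_\gamma$ is empty. Integrating from $0$ and using induction on $N$, we obtain
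$$y^t(x)=\sum_{k\geq0}\ \sum_{\gamma_1,\dots,\gamma_k}\frac{t^{\,n_{\gamma_1}+\dots+n_{\gamma_k}}}{n_{\gamma_1}\,n_{\gamma_1+\gamma_2}\cdots n_{\gamma_1+\dots+\gamma_k}}\;y^0(\phi_{\gamma_1}\cdots\phi_{\gamma_k}x).$$
Setting $t=1$ gives the proposition.
\end{proof}

\subsection{Proof of the commutator formula}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:cross}]
By Section~\ref{sec:families}, we may assume that $T$ is a chart. We show that both sides of (R3) equal $\Y^\tau(x)$. Let $\tau'<\tau<\tau''$ be irrational. Proposition~\ref{prop:wall} and Lemma~\ref{lem:bounded}(iii) give identities of finite sums
\begin{equation}\label{eq:finitewalls}
\Y^{\tau''}\big(\Phi_{(\tau,\tau'')}^{-1}x\big)=\Y^\tau(x)=\Y^{\tau'}\big(\Phi_{(\tau',\tau)}x\big).
\end{equation}

The terms on the right are indexed by types $\gamma\leq\alpha$ with $\deg\gamma\leq\tau\rk\gamma$. On this set, $\deg(\alpha-\gamma)$ is bounded below and exceeds $d_0$ with finitely many exceptions. By Lemma~\ref{lem:bounded}(ii) and (iii), for $\tau'\ll0$ we have $\CX^{\tau'}_{\alpha-\gamma,\beta-\gamma}=\CX^{-\infty}_{\alpha-\gamma,\beta-\gamma}$ for all these $\gamma$ at once, and almost all of these spaces are empty. The finitely many remaining components of $\Phi_{(\tau',\tau)}x$ stabilize as $\tau'\to-\infty$. Thus $\Y^\tau(x)=\EF(\Phi_{<\tau}x)$.

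The terms on the left are indexed by types $\gamma\leq\alpha$ with $\deg\gamma\geq\tau\rk\gamma$. Only finitely many of them satisfy $\deg(\alpha-\gamma)\geq m_0\rk(\alpha-\gamma)$. By Lemma~\ref{lem:bounded}(i), the others contribute nothing at any slope $\mu\geq m_0$, including $\mu=\infty$. This remains so when a torsion type is added to $\gamma$. We let $\tau''\to\infty$ in \eqref{eq:finitewalls} and then cross the wall $\mu=\infty$, which gives
\[\Y^\tau(x)=\Y^{\infty-}\big(\Phi_{(\tau,\infty)}^{-1}x\big)=\FE\big(\Phi_\infty^{-1}\Phi_{(\tau,\infty)}^{-1}x\big)=\FE(\Phi_{>\tau}^{-1}x).\qedhere\]
\end{proof}

\subsection{Normal ordering by Hall products}

When $\rk(\sigma-\alpha)\neq\rk(\rho-\beta)$, the wall operators can be summed. In the statement below, $1$ is the constant class on the component of $\Coh$ for which the Hall product has the same type as its argument. It is zero if there is no such component. The arguments have positive rank, so the evaluations make sense by \eqref{eq:heinloth}.

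\begin{theorem}\label{thm:normal}
Let $x\in\BS_{\alpha,\beta}$. If $\rk(\sigma-\alpha)>\rk(\rho-\beta)$, then \eqref{eq:normal} holds in $\BA_T$. If $\rk(\sigma-\alpha)<\rk(\rho-\beta)$, then
$$\EF(x)=\sum_{\gamma\in P}(-1)^{\chi(\sigma-\alpha+\gamma,\gamma)}\,\FE\Big(x'_\gamma\cdot(x''_\gamma\star1)\big(Q-B-(S-A)\otimes\omega_C\big)\Big).$$
\end{theorem}

\begin{proof}
Put $\delta_0=\sigma-\alpha-\bar\rho+\bar\beta$. Counting degrees in \eqref{eq:phi} shows that a product $\phi_{\gamma_1}\cdots\phi_{\gamma_k}$ of total type $\gamma$ lowers cohomological degree by
$$2\chi(\delta_0,\gamma)+2\chi(\gamma,\gamma)=2\rk\delta_0\cdot\deg\gamma+O(1).$$
The error is bounded because $\rk\gamma\leq\rk\alpha$. Assume that $\rk\delta_0>0$. Then $\Phi_{>\tau}x$ is a finite sum, and applying (R3) to it gives
\begin{equation}\label{eq:total}
\FE(x)=\EF(\Phi_{<\tau}\Phi_{>\tau}x).
\end{equation}

Write $\phi_{\gamma_1}\cdots\phi_{\gamma_k}x$ as an iterated residue. Apart from the factor $x'_\gamma$, its integrand depends on $S,Q,A,B$ only through
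$$\prod_i\frac1{\eu\langle S-A,W_i\z_i\rangle\,\eu\langle W_i\z_i,Q-B\rangle}=(-1)^{\chi(\gamma,\rho-\beta+\gamma)}\prod_i\frac1{\eu\langle D,W_i\z_i\rangle}.$$
Here $D=S-A-\bar Q+\bar B$, and we used \eqref{eq:serre}. Let $\delta$ be the type of $D$. It follows that the $\gamma$-component of $\Phi_{<\tau}\Phi_{>\tau}x$ is
$$(-1)^{\chi(\gamma,\rho-\beta+\gamma)}\,x'_\gamma\cdot I(x''_\gamma)(D),$$
where $I:\BH_\gamma\to\Lambda$ is defined as follows. Take the weight $(\delta,0)$ and $\alpha=\beta=\gamma$. Then $I(a)$ is the $\gamma$-component of $\Phi_{<\tau}\Phi_{>\tau}(a\otimes1\otimes1)$, evaluated at $Q=0$.

To compute $I$, apply \eqref{eq:total} in this special case to a chart $T$ of $\Coh_\delta$, where $X_0=T$. The left side is the pushforward of $a(Q)$ along $X_\gamma\to T$, which is $(1\star a)(V)$. On the right side, all annihilation operators of nonzero type vanish, and only $I(a)(V)$ remains. By \eqref{eq:heinloth}, $I(a)=1\star a$. This proves \eqref{eq:normal}.

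If $\rk\delta_0<0$, then $\Phi_{<\tau}^{-1}x$ is a finite sum, so $\EF(x)=\FE(\Phi_{>\tau}^{-1}\Phi_{<\tau}^{-1}x)$. Put $D'=Q-B-(S-A)\otimes\omega_C$. By \eqref{eq:serre}, replacing $(S-A,Q-B)$ by $(0,D')$ changes each integrand by the sign $(-1)^{\chi(\sigma-\alpha+\gamma,\gamma)}$. We compute the resulting coefficient on the Quot scheme where $S=0$. There all creation operators of nonzero type vanish, and $\EF(1\otimes a\otimes1)=(a\star1)(V)$. The second formula follows.
\end{proof}

\section{Double of the CoHA}

\subsection{Generators and relations}

A \emph{weight} is a pair $(\sigma,\rho)\in\BZ^2\times\BZ^2$. Formula \eqref{eq:phi} makes sense for every weight, since $S$ and $Q$ are formal variables. A set $\Omega$ of weights is \emph{bounded} if $\deg\rho$ is bounded below on $\Omega$ once $\sigma+\rho$ and $\rk\rho$ are fixed.

\begin{definition}
For bounded $\Omega$, let $\BD_\Omega$ be the algebra generated by orthogonal idempotents $1_{\sigma,\rho}$, a copy $\BH^01_{\sigma,\rho}$ of the algebra $\BH^0$ at each idempotent, and elements
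$$e(a)1_{\sigma,\rho}=1_{\sigma-\alpha,\rho+\alpha}e(a),\qquad f(a)1_{\sigma,\rho}=1_{\sigma+\alpha,\rho-\alpha}f(a),$$
which are linear in $a\in\BH_\alpha$ and equal $1_{\sigma,\rho}$ when $a$ is the unit of $\BH$. The relations are (R1), (R2), (R3), and $1_{\sigma,\rho}=0$ for $(\sigma,\rho)\notin\Omega$. The \emph{double} of $\BH$ is
$$\BD=\bigoplus_{\lambda,\lambda'}\varprojlim_\Omega1_{\lambda'}\BD_\Omega1_\lambda,$$
where $\lambda,\lambda'$ run over all weights. A \emph{$\BD$-module} is a module $M=\bigoplus1_\lambda M$ over some $\BD_\Omega$.
\end{definition}

By the argument of Remark~\ref{rem:finite}, relation (R3) has finitely many nonzero terms in $\BD_\Omega$.

\begin{proposition}\label{prop:action}
For every $T\to\Coh_v$ with $T$ of finite type, the geometric operators define a homomorphism $\BD\to\BA_T$. In particular, $\BV(V)$ is a $\BD$-module for every coherent sheaf $V$.
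\end{proposition}

\begin{proof}
The weights $(v-\rho,\rho)$ with $X_\rho\neq\emptyset$ form a bounded set. Now use Theorem~\ref{thm:cross}.
\end{proof}

\begin{lemma}\label{lem:shift}
For each $\eta\in\BZ^2$, there is an automorphism of $\BD$, called the shift of weights, given by
$$1_{\sigma,\rho}\mapsto1_{\sigma+\bar\eta,\rho+\eta},\quad h\mapsto h,\quad e(a)\mapsto e(a),\quad f(b)\mapsto(-1)^{\chi(\beta,\eta)}f(b)\quad(b\in\BH_\beta).$$
\end{lemma}

\begin{proof}
Bounded sets and the relations (R1), (R2) are clearly preserved. Changing the weight in \eqref{eq:phi} amounts to replacing $(S,Q)$ by $(S+\bar E,Q+E)$, where $E\in K(C)$ is a constant class of type $\eta$. This does not affect the generators of $\BH^0$. By \eqref{eq:serre}, it multiplies $\phi_\gamma$ by $(-1)^{\chi(\gamma,\eta)}$. The sign attached to $f$ compensates for this in (R3).
\end{proof}

\subsection{The PBW theorem}

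\begin{theorem}\label{thm:PBW}
For every weight, the maps $\EF,\FE:\bigoplus_{\alpha,\beta}\BS_{\alpha,\beta}\to\BD1_{\sigma,\rho}$ are injective. Their compositions with the projection to any $\BD_\Omega1_{\sigma,\rho}$ are surjective.
\end{theorem}

\begin{proof}
We first work in $\BD_\Omega$. Let $x\in\BS_{\alpha,\beta}$. For $\tau\gg0$, the terms on the left of (R3) with $\rk\gamma>0$ vanish. Hence
$$\FE(x)+\sum_{j\geq1}\FE(x_j)\in\operatorname{im}\EF\qquad\text{for some }x_j\in\BS_{\alpha-(0,j),\beta-(0,j)}.$$
For fixed $\rk\alpha$, the map $\FE$ vanishes when $\deg\alpha\ll0$. Induction on $\deg\alpha$ gives $\operatorname{im}\FE\subseteq\operatorname{im}\EF$ for every weight. Together with (R1) and (R2), this shows that $\operatorname{im}\EF$ is stable under left multiplication by all generators. So $\EF$ is surjective. For $\tau\ll0$, the right side of (R3) is just $\EF(x)$. So $\FE$ is surjective too.

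For injectivity, let $x\neq0$ be in the kernel of $\EF$ or of $\FE$. We may assume that all components of $x$ have the same target weight. Let $x_{\alpha,\beta}$ be the nonzero component with $\alpha$ maximal. By Lemma~\ref{lem:shift}, we may assume that $\sigma-\alpha$ and $\rho-\beta$ have positive rank.

Let $T$ be a product of four charts, carrying families $V_1,V_2,V_3,V_4$ of types $\sigma-\alpha$, $\alpha$, $\beta$, $\rho-\beta$. Apply Proposition~\ref{prop:action} to the family $V=\bigoplus V_i\z^i$ over $T\times B\Gm$. The subsheaves $V_1\oplus V_2$ and $V_1\oplus V_3$ define sections $s:T\to X_\rho$ and $s':T\to X_{\rho'}$. Their images are connected components of the $\Gm$-fixed loci. We act by $x$ on $s_*[T]$, and compute by virtual localization the component of the result along $s'(T)$.

At a point of $\CX_{\alpha',\beta'}$ over $(s,s')$, the map $V_1\oplus V_2\to V_2\oplus V_4$ with image $V_2$ factors through $A$. So there is no such point if $\alpha'<\alpha$. If $\alpha'=\alpha$, there is exactly one over each point of $T$, with $A=V_2$, $B=V_3$ and $K=R=0$. There the tangent class \eqref{eq:tangent} is
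$$\mathcal N=\langle V_1\z,V_2\z^2\rangle+\langle V_3\z^3,V_2\z^2\oplus V_4\z^4\rangle.$$
The tangent complex has no part of weight zero, so this fixed locus is isomorphic to $T$. We conclude that
$$x_{\alpha,\beta}\big|_{A=V_2\z^2,\ B=V_3\z^3,\ S=V_1\z+V_2\z^2,\ Q=V_3\z^3+V_4\z^4}\cdot\eu(\mathcal N)^{-1}=0\quad\text{in }H^*(T)[z^{\pm1}].$$
The first factor is a polynomial in $z$, and it vanishes. Set $z=0$ and let the charts vary. By \eqref{eq:heinloth}, the resulting substitution is an isomorphism from $\BS_{\alpha,\beta}$ to $\BH_{\sigma-\alpha}\otimes\BH_\alpha\otimes\BH_\beta\otimes\BH_{\rho-\beta}$. Hence $x_{\alpha,\beta}=0$, a contradiction.
\end{proof}

\begin{remark}
The fixed point used above lies in every chamber, so the injectivity argument applies to $\Y^{\mu-}$ as well. For finite $\mu$, the sum $\Phi_\mu x$ is finite. Proposition~\ref{prop:wall} then shows that $\Phi_\mu$ is independent of $L_\mu$, first for weights of large rank and then, by shifting, for all weights. Thus $\BD$ depends only on $C$.
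\end{remark}

\section{Representations of the double}

\subsection{Highest weights}

A \emph{highest weight vector} in a $\BD$-module is a nonzero weight vector killed by the elements of $\BH^0$ of positive degree and by all $f(b)$ with $b$ of nonzero type. If $m$ is such a vector, then $\BD m=e(\BH)m$ by Theorem~\ref{thm:PBW}. For example, the vacuum $|0\rangle\in H_0(\Quot_0(V))$ is a highest weight vector of weight $(v,0)$. We have $e(a)|0\rangle=a(Q)\cap[\Quot_\alpha(V)]^\vir$, as observed in \cite[\S2.4]{JL}. Hence $\BD|0\rangle=\BV^\vir(V)$.

\begin{proposition}\label{prop:highest}
A simple integrable module is generated by a highest weight vector. Its weight $(\sigma,\rho)$ is unique, determines the module up to isomorphism, and satisfies $\sigma-\bar\rho\in P$.
\end{proposition}

\begin{proof}
Let $M$ be simple and integrable. Then $\sigma+\rho$ is constant on its weights. Among them there is a least $\rho$, since the rank is bounded below, and so is the degree in each rank. By nilpotency, this weight space contains a highest weight vector $m$. As $M=e(\BH)m$, the weight space is $\BC m$, and no other weight can be highest. Suppose that $m'$ is a highest weight vector of the same weight in another simple module $M'$. Then $\BD(m,m')\subseteq M\oplus M'$ contains neither $(m,0)$ nor $(0,m')$, so it is the graph of an isomorphism.

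Put $\delta=\sigma-\bar\rho$. Let $\gamma=(1,d)$, with $d$ so negative that $e(a)m=0$ whenever $a$ has type $(1,d')$ and $d'\leq d$. Apply (R3) to $m$, with $\alpha=\beta=\gamma$, $x=a\otimes1\otimes1$ and $\tau>d$. On the left, only torsion types can be subtracted from $\gamma$, so every term is zero. On the right, only the term without an annihilation operator survives. Thus the constant term of $\phi_\gamma x\in\BH^0$ vanishes. By \eqref{eq:serre}, this says that
$$\Res_z\int_{J_\gamma}\frac{a(W\z)\,c_{n_\gamma-1}(\Gamma(W))}{\eu\langle D,W\z\rangle}=0\qquad\text{for all }a\in\BH_\gamma,$$
where $D\in K(C)$ is a constant class of type $\delta$.

Suppose that $k=\chi(\delta,\gamma)\geq1$. Take $a=\det^*[\mathrm{pt}]\cdot\ch_1(\mathrm{pt})^{k-1}$, where $\det:\Coh_\gamma\to\mathrm{Pic}^d(C)$. The integral reduces to a fiber $\BP^{n_\gamma-1}$ of $J_\gamma\to\mathrm{Pic}^d(C)$, on which $W=L\boxtimes\CO(1)$ for a line bundle $L$. With $H=c_1(\CO(1))$, we get
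$$\Res_z\int_{\BP^{n_\gamma-1}}\frac{(z+H)^{k-1}\,n_\gamma H^{n_\gamma-1}}{(z+H)^k}=n_\gamma\neq0,$$
a contradiction. Hence $\chi(\delta,\gamma)=(d+1-g)\rk\delta-\deg\delta\leq0$ for all $d\ll0$. This means that $\delta\in P$.
\end{proof}

We write $L(\sigma,\rho)$ for the simple integrable module of highest weight $(\sigma,\rho)$, when it exists.

\subsection{Simple modules from perverse sheaves}

Let $T$ be a chart of $\Coh_v$, of dimension $n$. Each $\pi_\rho:X_\rho\to T$ is projective with smooth source. The decomposition theorem gives
$$\CK_\rho:=\pi_{\rho*}\BC[\dim X_\rho]\simeq\bigoplus_\CP\CP\otimes M^\CP_\rho,$$
where $\CP$ runs over simple perverse sheaves and the $M_\rho^\CP$ are graded vector spaces. By \cite[\S8.6]{CG}, there is an isomorphism of algebras $\BA_T\simeq\bigoplus\Ext^*(\CK_\rho,\CK_{\rho'})$. If $i$ is the inclusion of a point of $T$ representing a sheaf $V$, the action on $\BV(V)=\bigoplus H^*(i^!\CK_\rho)$ is the natural one. Discarding the positive Ext groups between perverse sheaves makes each $M^\CP=\bigoplus_\rho M^\CP_\rho$ a module over $\BA_T$. It is an integrable $\BD$-module.

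\begin{proposition}\label{prop:dense}
For all $\rho,\rho'$, the map
$$1_{v-\rho',\rho'}\,\BD\,1_{v-\rho,\rho}\longrightarrow\bigoplus_\CP\Hom(M^\CP_\rho,M^\CP_{\rho'})$$
is surjective. Consequently, the nonzero $M^\CP$ are simple and pairwise nonisomorphic.
\end{proposition}

\begin{proof}
Let $Z=X_\rho\times_TX_{\rho'}$ and $\sigma=v-\rho$. Call a class in $H_k^\BM$ \emph{pure} if it lies in the lowest step $W_{-k}$ of the weight filtration. By Saito's theory \cite{Sa}, $\CK_\rho$ is the sum of its shifted perverse cohomology sheaves in the derived category of mixed Hodge modules, and these sheaves are pure. The target of our map is
$$\bigoplus_{j,j'}\Hom({}^pH^j\CK_\rho,{}^pH^{j'}\CK_{\rho'}).$$
It is therefore a direct summand of the mixed Hodge structure $H^\BM_*(Z)$. By the theorem of the fixed part, it consists of pure classes. So it suffices to show that every pure class on $Z$ lies in the image of $\EF$.

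Stratify $Z$ by the type $\alpha$ of the image of $S\to Q'$, and put $\beta=\rho+\alpha-\rho'$. There are finitely many strata $Z_\alpha$. The union $Z_{\leq\alpha}$ is closed, by semicontinuity of the Hilbert polynomial of the cokernel. The proper map $\CX^{-\infty}_{\alpha,\beta}\to Z$ lands in $Z_{\leq\alpha}$. The preimage of $Z_\alpha$ is the open locus $Y_\alpha=\{K=R=0\}$, which maps homeomorphically onto $Z_\alpha$.

A point of $Y_\alpha$ is a three-step filtration of $V$ together with a splitting $A\oplus B$ of the middle subquotient. The stack $\mathcal Y$ of all sheaves with such data is an iterated vector bundle stack over
$$\Coh_{\sigma-\alpha}\times\Coh_\alpha\times\Coh_\beta\times\Coh_{\rho-\beta},$$
and $Y_\alpha=T\times_{\Coh_v}\mathcal Y$. Hence $Y_\alpha$ is smooth, and it is open in a vector bundle over an open substack of $\mathcal Y$. Restriction to an open substack of a smooth stack is surjective on cohomology of lowest weight. By \eqref{eq:heinloth}, every pure class on $Z_\alpha$ thus has the form $x\cap[Y_\alpha]$ with $x\in\BS_{\alpha,\beta}$.

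Given a pure class on $Z_{\leq\alpha}$, we can therefore subtract the pushforward of some $x\cap[\CX^{-\infty}_{\alpha,\beta}]^\vir$, which is pure, so that the difference vanishes on $Z_\alpha$. By strictness of weights, the difference comes from a pure class on $Z_{<\alpha}$. Induction on the strata and Lemma~\ref{lem:ends} finish the proof.
\end{proof}

By Propositions~\ref{prop:highest} and~\ref{prop:dense}, each nonzero $M^\CP$ is isomorphic to $L(v-\rho,\rho)$ for a unique $\rho\in P$ with $v-\rho-\bar\rho\in P$. Moreover, $\rho$ determines $\CP$. We write $\CP=\CP_\rho$, and we put $\CP_\rho=0$ if $\rho$ does not occur. Since $X_0=T$, we have $\CP_0=\BC_T[n]$.

The costalks of a perverse sheaf on $T$ lie in degrees $0,\dots,n$. Define
$$F^j=\bigoplus_{j'\geq j}\bigoplus_\CP H^{j'}(i^!\CP)\otimes M^\CP\subseteq\BV(V).$$
A class in $\Ext^k(\CP,\CP')$ raises $j'$ by $k$, and there are no such classes with $k<0$. Hence $\BV(V)=F^0\supseteq\dots\supseteq F^{n+1}=0$ is a filtration by submodules, and
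\begin{equation}\label{eq:graded}
F^j/F^{j+1}\simeq\bigoplus_\rho H^j(i^!\CP_\rho)\otimes L(v-\rho,\rho).
\end{equation}

\begin{theorem}\label{thm:simple}
For every coherent sheaf $V$ of type $v$, we have $\BV^\vir(V)\simeq L(v,0)$. The module $L(\sigma,\rho)$ exists if and only if $\sigma-\bar\rho\in P$. It is then obtained from $L(\sigma-\bar\rho,0)$ by a shift of weights.
\end{theorem}

\begin{proof}
Choose a chart containing $V$. The vacuum spans $H^n(i^!\CP_0)\otimes M_0^{\CP_0}\subseteq F^n$. Since $F^{n+1}=0$, it generates a copy of $M^{\CP_0}=L(v,0)$, by \eqref{eq:graded}. The submodule it generates is $\BV^\vir(V)$. The remaining statements follow from Proposition~\ref{prop:highest} and from Lemma~\ref{lem:shift} with $\eta=\rho$.
\end{proof}

\begin{corollary}\label{cor:PD}
The ideal $I=\{a\in\BH_\gamma\mid a(Q)\cap[\Quot_\gamma(V)]^\vir=0\}$ depends only on the type of $V$. Integration against the virtual class gives a perfect pairing on $\BH_\gamma/I$.
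\end{corollary}

\begin{proof}
The ideal $I$ consists of the classes $a$ for which $e(a)$ kills the highest weight vector of $L(v,0)$. This gives the first statement. If $a\notin I$, then by simplicity some element of $\BD$ sends $e(a)|0\rangle$ to $|0\rangle$. By Theorem~\ref{thm:PBW}, we may take it to be a sum of terms $f(b)h$ with $b\in\BH_\gamma$. Now $f(b)h\,e(a)|0\rangle$ is the vacuum multiplied by the virtual integral of $b(Q)\,h(V-Q,Q)\,a(Q)$. So $a$ pairs nontrivially with some element of $\BH_\gamma$.
\end{proof}

\subsection{The full homology of Quot schemes}

Recall that a vector bundle $V$ is \emph{very stable} if it has no nonzero nilpotent Higgs field $V\to V\otimes\omega_C$.

\begin{theorem}\label{thm:KL}
Let $V$ be a coherent sheaf of type $v$. Then $\BV(V)$ has the finite filtration \eqref{eq:graded}, and \eqref{eq:KL} holds with
$$m_\rho(V)=\sum_{j\geq0}\dim H^{n-j}(i^!\CP_\rho)\,t^j.$$
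If $V$ is a very stable bundle, then $\BV(V)$ is semisimple, and it is generated by highest weight vectors lying in the middle homology of the smooth schemes $\Quot_\rho(V)$.
\end{theorem}

\begin{proof}
We have $\dim X_\gamma=n+\chi(v-\gamma,\gamma)$ and $H_k(\Quot_\gamma(V))=H^{\dim X_\gamma-k}(i^!\CK_\gamma)$. Hence
$$p_\gamma(V)=\sum_\rho m_\rho(V)\,d_{\rho,\gamma}(t),$$
where $d_{\rho,\gamma}(t)$ is the graded dimension of $M_\gamma^{\CP_\rho}$. By relative hard Lefschetz, $d_{\rho,\gamma}$ is invariant under $t\mapsto t^{-1}$. So is $p^\vir_{\gamma-\rho}(v-\rho-\bar\rho)$, by Corollary~\ref{cor:PD}. By Theorem~\ref{thm:simple}, each of the two is, up to a power of $t$, the Hilbert series of the same graded quotient of $\BH_{\gamma-\rho}$. They are therefore equal, which proves \eqref{eq:KL}.

Let $V$ be very stable, and let $0\to S\to V\to Q\to0$ be any quotient. A nonzero map $Q\to S\otimes\omega_C$ would give a nonzero Higgs field of square zero. So $\Ext^1(S,Q)=0$ by Serre duality. Thus each $\pi_\rho$ is smooth over a neighborhood of the point $V$. On that neighborhood, $\CP_\rho$ is a local system placed in degree $-n$, possibly zero. It follows that $\BV(V)=F^n$, which is semisimple. It also follows that each $m_\rho(V)$ is a constant. The highest weight vectors in $H_*(\Quot_\rho(V))$ therefore have degree $\chi(v-\rho,\rho)$, which is the complex dimension of $\Quot_\rho(V)$.
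\end{proof}

\end{document}
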